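\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\fsf{\{4,6\,|\,4\}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\Tt{{\mathbb T}^3}
\def\RPt{{\mathbb R}\mathrm P^2}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Plane sections of the skew polyhedron $\fsf$:\\
a short proof of the zero measure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Leo and Dynnikov found all stability zones of the regular skew polyhedron
$\fsf$ in Novikov's problem and proved that the remaining, chaotic, directions
form a set of measure zero. We give a short self-contained proof of both
statements. The label of a zone is obtained by counting the square bars met by
a bounded component of a plane section. The zero measure statement, which says
that the Rauzy gasket is a null set, is deduced from the expansion of the
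product $(h_1+h_2)(h_2+h_3)(h_3+h_1)$.
\end{abstract}

\section{Introduction}

In 1982 S.P.~Novikov asked how the unbounded curves in a plane section of a
triply periodic surface go to infinity~\cite{Nov82}. By the work of
A.~Zorich~\cite{Zor84} and I.~Dynnikov~\cite{Dyn99}, extended to polyhedra by
R.~De~Leo~\cite{DeL06}, they typically follow straight lines prescribed by an
integer homology class. The plane directions that share one class form a
stability zone.

For the polyhedron $\cC=\fsf$, De~Leo and Dynnikov~\cite{DD09} listed all the
zones and showed that the chaotic directions have measure zero, as Novikov had
conjectured. The fractal left between the zones is now called the Rauzy, or
Levitt--Yoccoz, gasket. Other proofs that it is a null set are due to
R.~Meester and T.~Nowicki~\cite{MN89}, whose approach is followed
in~\cite{AS13}, and to J.-C.~Yoccoz~\cite[Lemme~V.9]{Lev93}. Longer arguments
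show that its Hausdorff dimension is less than two~\cite{AHS16,PS}.
See~\cite{DeL26} for the history and for recent bounds, and~\cite{DHS} for the
relation between $\cC$ and Arnoux--Rauzy interval exchanges.

In this note we reprove both theorems of~\cite{DD09} from the definitions.
For the zones we keep the renormalization step of~\cite{DD09}, which is also
familiar in discrete geometry~\cite{JT09,BJJP}. We apply it to a single bounded
component of a section and count the bars that this component meets. The count
is the label of the zone, so asymptotic directions and the stability theory are
not needed. The link between closed leaves and labels in genus three is
known~\cite{Dyn99,DeL03}; we include a direct proof for $\cC$.

For the measure we use the density $1/(h_1h_2h_3)$. With respect to it, the
Jacobians of the three maps generating the gasket add up to less than one at
every point, and this proves the theorem in one step. There is no acceleration
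of the maps, no distortion estimate and no ergodic theory. The density is not
new: P.~Arnoux and S.~Labb\'e~\cite{AL18} found it as the invariant density of
their Reverse algorithm, taking the zero measure of the gasket as known. We are
not aware of its earlier use to prove that fact.

\section{Topological types of plane sections}

We recall the terminology of~\cite{Dyn99,DD09}. Let
$M\subset\Tt=\bR^3/\bZ^3$ be a closed null homologous surface, $\widehat M$ its
preimage in $\bR^3$, and $H=(h_1,h_2,h_3)$ a non-zero covector, which we also
view as a point of $\RPt$. The planes
$$\Pi(H,c)=\{x\in\bR^3\;;\;\langle H,x\rangle=c\}$$
are called \emph{$H$-planes}. Their intersections with $\widehat M$ project to
the leaves of a singular foliation of $M$.

Cut $M$ along finitely many closed leaves or saddle connection cycles that are
null homologous in $\Tt$, keep some of the pieces, and close them up by discs
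lying in $H$-planes. If the interiors of the discs miss $M$ and the result is a
closed embedded surface, we call this surface a \emph{carrier}. The direction
$H$ is
\begin{description}
\item[trivial] if every leaf lies on a carrier that is a sphere or a null
homologous torus;
\item[integrable] if every leaf lies on a carrier that is a sphere or a torus,
and one of these tori has a non-zero homology class;
\item[chaotic] otherwise.
\end{description}
We identify a class in $H_2(\Tt,\bZ)$ with the triple $L$ of its intersection
indices with the three coordinate circles. In the integrable case the point
$\ell=(L_1:L_2:L_3)$ given by a torus with $L\ne0$ is called a \emph{soul}
of~$H$. The set of chaotic directions is denoted by $\cE(M)$.

The directions with soul $\ell$ make up the \emph{stability zone} $\cD_\ell$
with \emph{label}~$\ell$. At the boundary of a zone the closed leaves collapse
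onto saddle connection cycles, and the tori may get pinched at vertices of a
polyhedron. As in~\cite{Dyn99,DD09}, these limit directions are counted in the
zone, so that zones are closed domains. Formally, $\cD_\ell$ is the closure of
the set of directions with soul $\ell$ that are \emph{totally irrational},
i.e., have rationally independent coordinates. This convention concerns only
the sides of the polygons in Theorem~\ref{zones}. All other directions,
rational or not, will be classified directly, and Theorem~\ref{measure} does
not depend on it.

\section{Stability zones of $\cC$}

Put $I=(-\frac12,0)$. For $n\in\bZ^3$ we call $K_n=n+I^3$ a \emph{cube} and
$K_n+\bR e_i$ an \emph{$i$-bar}. Let $N$ be the union of all bars, that is, the
set of points having at least two coordinates in $I+\bZ$. Up to a translation,
the polyhedron $\fsf$ is $\widehat\cC=\partial N$. The shift $\tau$ by
$(\frac12,\frac12,\frac12)$ preserves $\widehat\cC$ and exchanges the two
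components $N$ and $\tau N$ of its complement. The axes of the bars project to
three coordinate circles in $\Tt$. Their union is the \emph{core} of the
handlebody $N/\bZ^3$, whose boundary $\cC$ has genus three.

Consider the linear maps
$$\begin{aligned}
\psi_1(h_1,h_2,h_3)&=(h_1,\,h_2+h_1,\,h_3+h_1),\\
\psi_2(h_1,h_2,h_3)&=(h_1+h_2,\,h_2,\,h_3+h_2),\\
\psi_3(h_1,h_2,h_3)&=(h_1+h_3,\,h_2+h_3,\,h_3),
\end{aligned}$$
which also act on $\RPt$. For a finite, possibly empty, word $a=i_1\dots i_k$
in the letters $1,2,3$ put $\psi_a=\psi_{i_1}\circ\dots\circ\psi_{i_k}$.

\begin{theorem}[\cite{DD09}]\label{zones}
The stability zones of $\cC$ are the polygons
$$\begin{aligned}
\cD_{(1:0:0)}&=\{H\;;\;h_1\geqslant|h_2|+|h_3|\},\\
\cD_{(1:1:1)}&=\{H\;;\;|h_1|+|h_2|+|h_3|\leqslant4\min(h_1,h_2,h_3)\},\\
\cD_{\psi_a(1:1:1)}&=\psi_a(\cD_{(1:1:1)}),
\end{aligned}$$
where $a$ runs over all words, and their images under permutations and sign
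changes of the coordinates. An interior point of a zone is integrable, and the
label is its only soul. A direction that lies in no zone is chaotic.
\end{theorem}

Permutations and sign changes are induced by symmetries of $\widehat\cC$, so we
work in the triangle $C_+$ of directions with $h_1,h_2,h_3\geqslant0$. Put
$$\sigma=\tfrac12(h_1+h_2+h_3).$$
The plane $\Pi=\Pi(H,c)$ meets the cube $K_n$ if and only if
\begin{equation}\label{cube}
c<\langle H,n\rangle<c+\sigma.
\end{equation}

A bounded component of $\Pi\cap N$ will be called a \emph{patch}. Its
\emph{type} is the triple $L=(L_1,L_2,L_3)$, where $L_i$ is the number of
$i$-bars that it meets. Bars are convex, so a patch contains the whole section
of each bar it meets. If it meets an $i$-bar, then $h_i>0$ by boundedness, and
the axis of the bar crosses the patch once, positively. Hence
\begin{equation}\label{index}
L_i=\text{the intersection index of the patch with the $i$th core circle.}
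\end{equation}

Two different bars are either disjoint or intersect in a cube, and each cube
lies in one bar of each direction. So a patch that meets a cube has
$L_1,L_2,L_3\geqslant1$, while a patch that meets no cube is the section of a
single $j$-bar and has type~$e_j$. The latter happens when the values
$\langle H,n\rangle$ along the bar jump over the interval~\eqref{cube}. Thus
the patches of type $e_j$ correspond bijectively to the points $n\in\bZ^3$ with
\begin{equation}\label{gap}
c+\sigma-h_j\leqslant\langle H,n\rangle\leqslant c.
\end{equation}

Theorem~\ref{zones} follows from two lemmas. The first says that patches
determine the soul, and the second says how they change under $\psi_i$.

\begin{lemma}\label{tori}
Let $H\in C_+$.

{\rm(a)} If no $H$-plane contains a patch, then $H$ is chaotic.

{\rm(b)} If all patches in $H$-planes have the same type $L$, and one of them
lies in a plane avoiding the vertices of $\widehat\cC$, then $H$ is integrable
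and its only soul is $(L_1:L_2:L_3)$.
\end{lemma}

\begin{proof}
Each disc added to form a carrier lifts to a bounded component of
$\Pi\setminus\widehat\cC$ for some $H$-plane $\Pi$. So it is a patch or the
image of a patch under~$\tau$. In case~(a) the only carrier is therefore $\cC$
itself, which has genus three, and $H$ is chaotic.

In case~(b) a carrier meets the core only in patches, so by~\eqref{index} its
class is a multiple of $L$. It remains to find two tori of class $\pm L$ that
contain all the leaves.

The section of $\widehat\cC$ by the given plane is a union of disjoint
non-singular curves, and some of them are closed. An innermost closed curve
$\gamma$ bounds a disc $D$ lying in $N$ or in $\tau N$. Applying $\tau$ if
necessary, we may assume that $D$ is a patch. Its closure embeds in $\Tt$,
because a bounded component of $\Pi\cap\overline N$ cannot meet its own shift
by a non-zero integer vector. From now on we work in~$\Tt$. The closed leaves
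$\gamma$ and $\tau\gamma$ are distinct, hence disjoint, since the plane discs
they bound lie on different sides of $\cC$.

Let $\delta$ be a loop on $\cC$ with class $[\delta]\in H_1(\Tt,\bZ)=\bZ^3$.
Push it into the handlebody $N/\bZ^3$ and deform it there to the core.
By~\eqref{index}, for a suitable orientation of~$\gamma$,
$$\delta\cdot\gamma=\langle L,[\delta]\rangle.$$
The same formula holds for $\tau\gamma$, suitably oriented, because $\tau$ acts
trivially on $H_1(\Tt,\bZ)$. Since $L\ne0$ and $[\delta]$ can be any integer
vector, $\gamma$ and $\tau\gamma$ have the same non-zero homology class in
$\cC$. So they cut $\cC$ into two connected pieces, each bounded by both
curves.

Adding $D$ and $\tau D$ to each piece gives two carriers $S_1,S_2$, and every
leaf lies on one of them. They meet the core only in $D$, so their classes are
$\pm L\ne0$. As $\pi_2(\Tt)=0$, neither is a sphere. Finally,
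$\chi(S_1)+\chi(S_2)=\chi(\cC)+4=0$, so both are tori.
\end{proof}

\begin{lemma}\label{step}
Let $H\in C_+$, $c\in\bR$ and $i\in\{1,2,3\}$. There is a bijection between the
patches of $\Pi(H,c)$ and those of $\Pi(\psi_iH,c)$ that takes a patch of type
$L$ to a patch of type $\psi_iL$.
\end{lemma}

\begin{proof}
Let $i=3$. If $h_3=0$, then $\psi_3H=H$ and every patch has $L_3=0$, so there
is nothing to prove. Assume $h_3>0$; then each $3$-bar has a non-empty bounded
section.

Define a graph $\Gamma$ whose vertices are the $3$-bars. For $j=1,2$ and
$n\in\bZ^3$, join the $3$-bars through $K_n$ and $K_{n+e_j}$ by a
\emph{$j$-edge} whenever the plane meets both cubes, that is, whenever
\begin{equation}\label{edge}
c<\langle H,n\rangle<c+\sigma-h_j.
\end{equation}
In any bar the cubes met by the plane are consecutive. Hence the patches
meeting a $3$-bar correspond to the finite components of $\Gamma$. If such a
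patch meets $m$ cubes and its component has $m_j$ $j$-edges, then
\begin{equation}\label{count}
L_j=m-m_j,\qquad j=1,2,
\end{equation}
because each of its $j$-bars carries one more cube than edges. The remaining
patches are given by~\eqref{gap} with $j=1,2$.

Now replace $H$ by $\psi_3H$ and $n$ by $(n_1,n_2,n_3-n_1-n_2)$. This keeps
$K_n$ in the same $3$-bar and does not change $\langle H,n\rangle$. Each of
$\sigma,h_1,h_2$ grows by $h_3$, so conditions~\eqref{gap} and~\eqref{edge}
with $j=1,2$ do not change either. Thus the patches of types $e_1=\psi_3e_1$
and $e_2=\psi_3e_2$ are preserved, and so is the graph $\Gamma$. In particular,
$L_3$, $m_1$ and $m_2$ stay the same for each finite component. The
interval~\eqref{cube} gains the half-open interval $[c+\sigma,c+\sigma+h_3)$,
so the plane meets exactly one more cube in each $3$-bar. Therefore $m$ grows
by $L_3$, and by~\eqref{count} so do $L_1$ and~$L_2$.
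\end{proof}

\begin{proof}[Proof of Theorem~\ref{zones}]
Draw $C_+$ in the plane $h_1+h_2+h_3=1$. Its midlines cut it into three corner
triangles $T_i=\{H\in C_+\;;\;h_i\geqslant\sigma\}$ and the middle triangle
$\Delta$ with vertices $(0:1:1)$, $(1:0:1)$, $(1:1:0)$. Let $T$ be the middle
triangle of $\Delta$. It has vertices $(2:1:1)$, $(1:2:1)$, $(1:1:2)$ and is
the second polygon in the statement. Applying $\psi_i$ to vertices, we see two
things.
\begin{itemize}
\item The corner triangles of $\Delta$ are $\psi_1\Delta$, $\psi_2\Delta$,
$\psi_3\Delta$. By induction, all the triangles $T_i$ and $\psi_aT$ have
disjoint interiors. The points $\psi_a(1:1:1)$ lie in these interiors and so
are distinct.
\item $T=\psi_1T_1\cup\psi_2T_2\cup\psi_3T_3$, and $\psi_i$ takes the side
$h_i=\sigma$ of $T_i$ to a side of~$T$. Also, $\psi_ie_i=(1,1,1)$.
\end{itemize}
We claim that some $H$-plane contains a patch of type $L$ if and only if
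\begin{equation}\label{list}
L=e_i,\ H\in T_i\qquad\text{or}\qquad L=\psi_a(1,1,1),\ H\in\psi_aT
\end{equation}
for some $i$ or $a$. For $L=e_i$ this is~\eqref{gap}. Lemma~\ref{step} and the
second observation then produce all the other patches listed in~\eqref{list}.

For the converse we use induction on $L_1+L_2+L_3$. We may assume that the
patch meets a cube, so that all $L_j$ are positive. If $h_i$ is a smallest
coordinate of $H$, then $H=\psi_iH'$ with $H'\in C_+$. By Lemma~\ref{step},
$L=\psi_iL'$, where $L'$ is the type of a patch in an $H'$-plane. Here
$L'_i=L_i>0$, so $L'$ has a smaller sum, and $(H',L')$ is listed
in~\eqref{list}. If it is of the second kind, so is $(H,L)$. If it is of the
first kind, then $L'=e_i$ and $H'\in T_i$, whence $L=(1,1,1)$ and $H\in T$. The
claim is proved.

By Lemma~\ref{tori}(a), a direction outside all the polygons is chaotic. Now
let $H\in C_+$ be an interior point of one of the polygons. It lies in no other
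one, so by~\eqref{list} all its patches have the same type, given by the stated
label. Moreover, $H$ is the image under some $\psi_a$ of a point satisfying a
strict inequality $h_i>\sigma$. By~\eqref{gap} and Lemma~\ref{step}, the plane
$\Pi(H,c)$ contains a patch for a whole interval of values of~$c$. Only
countably many of these planes contain a vertex, so Lemma~\ref{tori}(b)
applies.

The sides of the polygons lie on rational lines. Hence the totally irrational
directions with soul $\ell$ are exactly those in the polygon labelled $\ell$,
and their closure is this polygon.
\end{proof}

Note that~\eqref{list} also covers the sides: a direction in $C_+$ belongs to
a closed zone exactly when one of its planes contains a patch of the
corresponding type.

\subsection{Measure of $\cE$}

\begin{theorem}[\cite{DD09}]\label{measure}
The set $\cE(\cC)$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
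Let $E$ be the Borel set of points of $C_+$ that lie in no zone. The sides of
the zones form a null set, so by Theorem~\ref{zones} and symmetry it is enough
to show that $E$ is null. By~\eqref{list}, $E$ consists of the directions
without patches and lies in the interior of $\Delta$. Since the triangles
$\psi_iC_+$ cover $C_+$, Lemma~\ref{step} gives
$$E\subset\psi_1E\cup\psi_2E\cup\psi_3E.$$

On the interior of $C_+$ consider the measure
$$d\mu=\frac{du\,dv}{uv},\qquad u=\frac{h_1}{h_3},\quad v=\frac{h_2}{h_3},$$
which has the same null sets as Lebesgue measure. It is invariant under
permutations of $h_1,h_2,h_3$, because they act on $(\log u,\log v)$ linearly
with determinant $\pm1$. The part of $\Delta$ where $h_3$ is the largest
coordinate is given by $u,v\leqslant1\leqslant u+v$, so
$$\mu(E)\leqslant3\int_0^1\frac{-\log(1-u)}{u}\,du<\infty.$$
The map $\psi_3$ is the shift $(u,v)\mapsto(u+1,v+1)$. Therefore
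$$\mu(\psi_3E)=\int_E\frac{du\,dv}{(u+1)(v+1)}
=\int_E\frac{h_1h_2(h_1+h_2)}{P}\,d\mu,$$
where $P=(h_1+h_2)(h_2+h_3)(h_3+h_1)$, and symmetric formulas hold for $\psi_1$
and~$\psi_2$. Now
\begin{equation}\label{identity}
P=h_1h_2(h_1+h_2)+h_2h_3(h_2+h_3)+h_3h_1(h_3+h_1)+2h_1h_2h_3,
\end{equation}
and hence
$$\mu(E)\leqslant\sum_{i=1}^3\mu(\psi_iE)
=\mu(E)-\int_E\frac{2h_1h_2h_3}{P}\,d\mu.$$
As $\mu(E)$ is finite and the last integrand is positive, $\mu(E)=0$.
\end{proof}

In the barycentric coordinates $x_i=1-h_i/\sigma$ of $\Delta$, the density of
$\mu$ is proportional to $1/\bigl((1-x_1)(1-x_2)(1-x_3)\bigr)$. This is the
form in which it appears in~\cite{AL18}. The four terms on the right
of~\eqref{identity} correspond to the four branches of the Reverse algorithm,
the last one to the middle triangle $T$.

\begin{thebibliography}{99}

\bibitem{AL18} P.~Arnoux, S.~Labb\'e, On some symmetric multidimensional
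continued fraction algorithms, \emph{Ergodic Theory Dynam. Systems} 38 (2018),
1601--1626.

\bibitem{AS13} P.~Arnoux, \v S.~Starosta, The Rauzy gasket, in \emph{Further
Developments in Fractals and Related Fields}, Birkh\"auser, 2013, 1--23.

\bibitem{AHS16} A.~Avila, P.~Hubert, A.~Skripchenko, On the Hausdorff dimension
of the Rauzy gasket, \emph{Bull. Soc. Math. France} 144 (2016), 539--568.

\bibitem{BJJP} V.~Berth\'e, D.~Jamet, T.~Jolivet, X.~Proven\c cal, Critical
connectedness of thin arithmetical discrete planes, arXiv:1312.7820.

\bibitem{DeL03} R.~De~Leo, Numerical analysis of the Novikov problem of a
normal metal in a strong magnetic field, arXiv:math-ph/0006023.

\bibitem{DeL06} R.~De~Leo, Topology of plane sections of periodic polyhedra
with an application to the truncated octahedron, \emph{Experiment. Math.} 15
(2006), 109--124.

\bibitem{DeL26} R.~De~Leo, The Levitt--Yoccoz gasket: dynamics, Hausdorff
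dimension and norm exponent, arXiv:2611.15996.

\bibitem{DD09} R.~De~Leo, I.A.~Dynnikov, Geometry of plane sections of the
infinite regular skew polyhedron $\fsf$, \emph{Geom. Dedicata} 138 (2009),
51--67.

\bibitem{Dyn99} I.A.~Dynnikov, The geometry of stability regions in Novikov's
problem on the semiclassical motion of an electron, \emph{Russian Math.
Surveys} 54:1 (1999), 21--59.

\bibitem{DHS} I.~Dynnikov, P.~Hubert, A.~Skripchenko, Dynamical systems around
the Rauzy gasket and their ergodic properties, arXiv:2011.15043.

\bibitem{JT09} D.~Jamet, J.-L.~Toutant, Minimal arithmetic thickness connecting
discrete planes, \emph{Discrete Appl. Math.} 157 (2009), 500--509.

\bibitem{Lev93} G.~Levitt, La dynamique des pseudogroupes de rotations,
\emph{Invent. Math.} 113 (1993), 633--670.

\bibitem{MN89} R.~Meester, T.~Nowicki, Infinite clusters and critical values in
two-dimensional circle percolation, \emph{Israel J. Math.} 68 (1989), 63--81.

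\bibitem{Nov82} S.P.~Novikov, The Hamiltonian formalism and a many-valued
analogue of Morse theory, \emph{Russian Math. Surveys} 37:5 (1982), 1--56.

\bibitem{PS} M.~Pollicott, B.~Sewell, An upper bound on the dimension of the
Rauzy gasket, arXiv:2110.07264.

\bibitem{Zor84} A.V.~Zorich, A problem of Novikov on the semiclassical motion
of an electron in a uniform almost rational magnetic field, \emph{Russian Math.
Surveys} 39:5 (1984), 287--288.

\end{thebibliography}
\end{document}
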